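# When Borel cohomology generates its modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees proved that ordinary Borel cohomology of a connected compact Lie group generates its category of modules. We determine all pairs $(G,R)$, with $G$ a compact Lie group and $R$ a complex orientable commutative ring spectrum, for which the Borel theory of $R$ has this property. We also solve the problem for Morava K-theories, apart from finitely many heights for $E_8$ at the prime 2. This gives Eilenberg–Moore and relative Gorenstein theorems.

## 1. Introduction

A *ring* is an associative ring spectrum, and *commutative* means $E_\infty$. A ring $R$ is *complex orientable* if it receives a homotopy ring map from $MU$. We write $R^Y=F(Y_+,R)$ and $R[Y]=R\otimes\Sigma^\infty_+Y$. Subgroups are closed. At a prime $p$ we put $K(0)=H\mathbb Q$ and $K(\infty)=H\mathbb F_p$.

Let $G$ be a compact Lie group and let $b=b_R=F(EG_+,R)$, a genuine $G$-spectrum. We study two properties.

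* $b_R$ **generates** if every $b_R$-module $G$-spectrum $M$ with $M^G=0$ is zero.
* $G$ is **$R$-unipotent** if the Eilenberg–Moore map $R\otimes_{R^{BG}}R\to R^G$ is an equivalence.

The first property implies the second (§2).

### Previous results

Greenlees [G, Theorem 3.1] proved that $b_{Hk}$ generates when $G$ is *$k$-connected*. This means that $G$ is connected, or that some prime $p$ is nilpotent in $k$ and $\pi_0G$ is a $p$-group. His Künneth and relative Gorenstein theorems follow from this.

Mathew, Naumann and Noel [MNN] proved unipotence when $R$ is commutative, $G$ is connected, $H^*(BG;\pi_0R)=H^*(BG)\otimes\pi_0R$ is polynomial, and the Atiyah–Hirzebruch spectral sequence degenerates; compare [JO]. Building on Hodgkin, Snaith and McLeod, they also proved generation for equivariant K-theory of connected groups with torsion-free $\pi_1$.

Pol and Williamson [PW] extended Greenlees's theorem to complex orientable commutative $R$ when $G$ is a torus or a unitary group. The recent papers [LMN, KP] treat tori with more general coefficients. For Morava K-theory, Hopkins and Lurie [HL] proved unipotence for finite $p$-groups and suitable $\pi$-finite spaces; see also [Ba, BCSY].

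### New results

For a complex orientable commutative ring $R$ and a prime $p$, set
$$h_p=\sup\{n<\infty: K(n)_*R\ne0\},\qquad t_p=\sup\{r:\mathbb Q\otimes\Phi^{(\mathbb Z/p)^r}b_R\neq0\},$$
with $\sup\emptyset=-1$. For abelian $A$, the ring $\pi_*\Phi^Ab_R$ is $R^{-*}(BA)$ with the Euler classes of the nontrivial characters inverted. Thus $t_p$ depends only on the formal group law. One always has $h_p\le t_p$ (Lemma 7.1).

**Theorem A.** *Let $R\neq0$ be a complex orientable commutative ring and $G$ a compact Lie group. Then $b_R$ generates if and only if all of the following hold.*

1. *$G$ is $\pi_0R$-connected.*
2. *$\pi_1G$ has no $p$-torsion whenever $t_p\ge1$.*
3. *$H^*(G;\mathbb Z)$ has no $p$-torsion whenever $t_p\ge2$.*

*The group $G$ is $R$-unipotent if and only if the same conditions hold with $h_p$ in place of $t_p$.*

In the following examples the two properties agree.

| $R$ | Necessary and sufficient condition on $G$ |
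|---|---|
| $Hk$ | $k$-connected |
| $ku$, $KU$ | connected, with $\pi_1G$ torsion-free |
| Morava $E_n$ at $p$, $n\ge2$ | connected, with no $p$-torsion in $H^*(G;\mathbb Z)$ |
| $MU$ | connected, with $H^*(G;\mathbb Z)$ torsion-free |

Morava K-theories are not commutative, and they behave differently.

**Theorem B.** *Fix $p$ and $1\le n<\infty$. Then $b_{K(n)}$ generates if and only if $G$ is $K(n)$-unipotent. This holds if and only if $\pi_0G$ is a $p$-group and the identity component $G^0$ is $K(n)$-unipotent.*

*A connected group is $K(1)$-unipotent if and only if its fundamental group has no $p$-torsion. For $n\ge2$, it is $K(n)$-unipotent if and only if the simply connected form of each of its simple factors is. For $G$ simple and simply connected:*

1. *$G$ is $K(2)$-unipotent if and only if $H^*(G;\mathbb Z)$ has no $p$-torsion.*
2. *For $n\ge3$ and $p=2$, the group $\mathrm{Spin}(m)$ is $K(n)$-unipotent if and only if $m\le 2^{n+1}-2$.*
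3. *For $n\ge3$, the group $G$ is $K(n)$-unipotent in all other cases, except possibly when $G=E_8$, $p=2$ and $n\le22$.*

I do not decide the cases $G=E_8$, $p=2$, $3\le n\le22$. Apart from these, Theorem B and Corollary 2.4 determine unipotence for every complex orientable ring.

**Corollary C.** *Let $R$ be complex orientable and $H\le G$. If $b_R$ generates, then for every $G$-space $Z$,*
$$R^{BH}\otimes_{R^{BG}}R^{Z_{hG}}\simeq R^{Z_{hH}}.$$
*If $G$ is $R$-unipotent, then, with no orientability hypothesis on the adjoint representations,*
$$\mathrm{Hom}_{R^{BG}}(R^{BH},R^{BG})\simeq F(BH^{-\mathfrak g/\mathfrak h},R).$$

## 2. Unipotence is detected by Morava K-theories

From now on $R$ is complex orientable. We work in $\mathrm{Fun}(BG,\mathrm{Mod}_R)=\mathrm{Mod}_{R[G]}$, and give $R$ the trivial action. We write $\mathrm{thick}$ and $\mathrm{Loc}$ for generated thick and localizing subcategories.

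**Lemma 2.1.** *$b$ generates if and only if $R[G/H]\in\mathrm{thick}(R)$ for all $H\le G$.*

*Proof.* The modules $b\otimes G/H_+$ are compact generators. So $b$ generates exactly when they all lie in $\mathrm{thick}(b)$. They are cofree because $G/H_+$ is dualizable. Hence the forgetful functor to $\mathrm{Fun}(BG,\mathrm{Mod}_R)$ is fully faithful on compact modules. ∎

The next lemma is the flag manifold argument of Quillen, as used in [MNN, G, PW].

**Lemma 2.2.** *Let $G$ be connected, with maximal torus $T$. Assume one of the following.*

1. *$H^*(G;\mathbb Z)$ is torsion-free.*
2. *$R=MU_{(p)}$ and $H^*(G;\mathbb Z)$ has no $p$-torsion.*
3. *$R=KU$ and $G$ is simply connected.*

*Then $R[G/T]$ is a finite sum of suspensions of $R$, and $b$ generates.*

*Proof.* The finitely generated free module $R^*(G/T)$ has a basis that lifts to $R^*(BT)$. In case 3 this is [Pi]. In cases 1 and 2, $H^*(BT)\to H^*(G/T)$ is onto with coefficients $\mathbb Z$ and $\mathbb Z_{(p)}$ respectively [Bo]. This gives such a basis for $MU$ or $MU_{(p)}$, which we push forward to $R$. The lifts define an equivariant equivalence $R[G/T]\to\bigoplus_i\Sigma^{d_i}R$.

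Every $T$-orbit is a product of circles $S(\chi)$ for characters $\chi$. The sequences $S(\chi)_+\to S^0\to S^\chi$ and the Thom equivalences $R\otimes S^\chi\simeq\Sigma^2R$ show that $R[Y]\in\mathrm{thick}(R)$ for every finite $T$-complex $Y$. Take $Y=G/H$ and induce up to $G$. This gives
$$R[G/T\times G/H]\in\mathrm{thick}(R[G/T])=\mathrm{thick}(R).$$
A suspension of $R[G/H]$ is a retract of this object. ∎

Fix an embedding $G\le U=SU(N)$. The object $\mathbb S[U]$ of $\mathrm{Fun}(BG,\mathrm{Sp})$ is compact, since $U$ is a finite free $G$-complex. Let $L$ be the localization with kernel $\mathrm{Loc}(\mathbb S[U])$. It preserves colimits. An object $M$ is local exactly when $F(U_+,M)^{hG}=0$, that is, when its coinduction to $U$ vanishes. Put
$$\Lambda_G=\mathrm{End}(L\mathbb S[G]).$$
This is a ring with the same underlying spectrum as $L\mathbb S[G]$. The underlying spectrum of a local object $M$ is $\mathrm{Hom}(L\mathbb S[G],M)$, so it is a $\Lambda_G$-module.

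**Proposition 2.3.** *The following are equivalent.*

* (a) $R[G]\in\mathrm{thick}(R)$.
* (b) $R\otimes_{R^{BG}}M^{hG}\to M$ *is an equivalence for all $M$. Equivalently, $(-)^{hG}$ is fully faithful as a functor to $R^{BG}$-modules.*
* (c) *$G$ is $R$-unipotent.*
* (d) *$M^{hG}=0$ implies $M=0$.*
* (e) $R\otimes\Lambda_G=0$.

*Proof.* (a)⇒(b). For a right $R$-module $P$ with $G$-action there is a natural map
$$P^{hG}\otimes_{R^{BG}}M^{hG}\to(P\otimes_RM)^{hG}.\tag{1}$$
It is an equivalence for $P\in\mathrm{thick}(R)$. Take $P=R^G$, the dual of $R[G]$.

(b)⇒(c). Take $M=R^G$.

(c)⇒(d). We have $\Sigma^{-\dim G}R[G]\simeq R^G\in\mathrm{Loc}(R)$. So $M^{hG}=0$ gives $M=\mathrm{Hom}(R[G],M)=0$.

(d)⇒(e). The object $M=R\otimes L\mathbb S[G]$ is local, so $M^{hG}=(\mathrm{coind}_G^UM)^{hU}=0$.

(e)⇒(a). Here $R[G]\in\mathrm{Loc}(R[U])$, so $R[G]\in\mathrm{thick}(R[U])$ by compactness. Lemma 2.2 for $U$ gives $R[U]\in\mathrm{thick}(R)$. ∎

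By the nilpotence theorem [HS], a ring is zero if it is $K(n)$-acyclic for all $p$ and all $0\le n\le\infty$. Applying this to $R\otimes\Lambda_G$ gives the following.

**Corollary 2.4.** *$G$ is $R$-unipotent if and only if it is $K(n)$-unipotent for all $p$ and $0\le n\le\infty$ with $K(n)_*R\ne0$.*

*Proof of Corollary C.* For the first statement, apply (1) to $P=R^{G/H}$ and $M=R^Z$. For the second, full faithfulness identifies the left side with $\mathrm{Hom}_R(R^{G/H},R)^{hG}=R[G/H]^{hG}$. By the Wirthmüller isomorphism this is $(R\otimes S^{\mathfrak g/\mathfrak h})^{hH}$. ∎

## 3. From unipotence of centralizers to generation

**Lemma 3.1.** *If $\Phi^Ab\ne0$, then $A$ is abelian and $\pi_0A$ has prime power order. If $K(n)_*\Phi^Ab\neq0$ at the prime $p$ for some $n\ge1$, then $\pi_0A$ is a $p$-group.*

*Proof.* Let $T$ be a maximal torus of $U$. By Lemma 2.2, $b$ is a retract of a suspension of $b\otimes(U/T)_+$. So $(U/T)^A\ne\emptyset$, and $A$ is abelian.

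A subgroup of $A$ of prime index $\ell$ gives a transfer element $\tau\in\pi_0^A\mathbb S$. It has underlying degree $\ell$, and $\Phi^A\tau=0$. Any element of underlying degree 1 acts invertibly on the cofree spectrum $b$.

Applied to $1+j(\ell-\tau)$ for $j\in\mathbb Z$, this shows that $\Phi^Ab$ is $\ell$-local. If two different primes occur, an integer combination of their transfers has underlying degree 1, and so $\Phi^Ab=0$. ∎

**Proposition 3.2.** *Suppose that $C_G(A)$ is $K(n)$-unipotent whenever $A\le G$ is abelian and $K(n)_*\Phi^Ab\neq0$. Then $b$ generates.*

*Proof.* Suppose $M^G=0$ and $M\ne0$. Among subgroups with $M^A\neq0$, choose $A$ so that $(\dim A,|\pi_0A|)$ is lexicographically least. Then $M^A\simeq\Phi^AM$ is a nonzero $\Phi^Ab$-module, so $A$ is abelian. Put $C=C_G(A)$.

Let $Y=U/A$, regarded as a finite $G$-complex. Lemma 2.2 for $U$ gives $b\otimes Y_+\in\mathrm{thick}(b)$. Hence $F(Y_+,M)^G=0$.

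The isotropy group of $uA$ is $G\cap uAu^{-1}$. Let $Y_0$ be the subcomplex on which $uAu^{-1}\le G$. Every other cell has isotropy smaller than $A$ in our ordering. Hence $F(Y_{0+},M)^G=0$.

Conjugation defines a $G$-map $Y_0\to\mathrm{Hom}(A,G)$. By rigidity of homomorphisms of compact Lie groups, conjugacy classes in $\mathrm{Hom}(A,G)$ are open and closed. The preimage of the class of the inclusion is $G\times_CZ$, where $Z=C_U(A)/A$. Since $C/A$ acts freely on $Z$, we get
$$0=F(Z_+,M)^C\simeq F(Z_+,M^A)^{h(C/A)}\simeq F(C_U(A)_+,M^A)^{hC}.$$
The last two terms agree because both are the sections of the same local system on $C\backslash C_U(A)$.

Thus the coinduction of $M^A$ from $C$ to $C_U(A)$ vanishes, and so does its coinduction to $U$. Therefore $M^A$ is a $\Lambda_C$-module as well as a $\Phi^Ab$-module. It is then a retract of $\Phi^Ab\otimes\Lambda_C\otimes M^A$. But $\Phi^Ab\otimes\Lambda_C=0$ by the hypothesis and the nilpotence theorem. This is a contradiction. ∎

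## 4. Results quoted from the literature

We say that a connected group *has $p$-torsion* if its integral cohomology does.

**(F1)** Let $A\le G$ be abelian. If $\pi_0G$ and $\pi_0A$ are $p$-groups, so is $\pi_0C_G(A)$ [JMO, Proposition A.4].

**(F2)** Let $G$ be connected [Bo, St].

* The centralizer of a torus is connected, and the torsion in its fundamental group injects into $\pi_1G$.
* For $a\in G$, the group $\pi_0C_G(a)$ embeds in $\pi_1G$.
* $G$ has no $p$-torsion if and only if neither $\pi_1G$ nor the simply connected form of any simple factor has any. In that case no connected subgroup of maximal rank has $p$-torsion.

**(F3)** Let $G$ be connected. If $\pi_1G$ has $p$-torsion, some elementary abelian $p$-subgroup of rank 2 lies in no torus. If $G$ has $p$-torsion, some elementary abelian $p$-subgroup of rank at most 3 lies in no torus [Bo, St].

**(F4)** The simple simply connected groups with $p$-torsion are:

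* for $p=2$, the exceptional groups and $\mathrm{Spin}(m)$ with $m\ge7$;
* for $p=3$, the groups $F_4,E_6,E_7,E_8$;
* for $p=5$, the group $E_8$.

In each case $y=Q_1x_3\in H^{2p+2}(G;\mathbb F_p)$ is nonzero, where $x_3$ generates $H^3$ and $Q_i$ is Milnor's operation [MT].

The map $H^*(G/T;\mathbb F_p)/(H^{>0}BT)\to H^*(G;\mathbb F_p)$ is injective. For the exceptional pairs listed other than $(E_8,2)$, its image is generated as an algebra by $y$, together with $Sq^4y$ and $Sq^8Sq^4y$ for $(E_7,2)$, and $P^3y$ for $(E_8,3)$ [K, MT].

**(F5)** The space $W=\Omega^\infty\Sigma^{2p+2}BP\langle1\rangle$ has mod $p$ homology concentrated in even degrees [W]. The boundary map $\partial:H\mathbb Z_{(p)}\to\Sigma^{2p-1}BP\langle1\rangle$ reduces to a unit multiple of $Q_1$.

**(F6)** Let $Z=K(\pi,j)$, where $\pi$ is a finite abelian $p$-group and $1\le j\le n$. Global sections are conservative on local systems of $K(n)$-local $E_n$-modules over $Z$ [HL, Theorem 5.4.3].

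Applying $F(E_n,-)$ shows that the same holds for local systems of $K(n)$-modules. Hence the constant system generates $\mathrm{Fun}(Z,\mathrm{Mod}_{K(n)})$.

**(F7)** The ring $K(n)_*K(\mathbb Z,n+1)$ is even and has no nonzero nilpotent elements ([RW], and [JW] for $p=2$).

## 5. Morava K-theory: reductions and obstructions

Fix $p$ and $n$, and write $K=K(n)$. In §§5–6, *unipotent* means $K$-unipotent. For $1\le n<\infty$ put $v=v_n$ and $q=2p^n-2$.

By Proposition 2.3(e), the choice of multiplication on $K$ is irrelevant. We take $K=E/I_n$ as an associative algebra over the commutative ring $E=L_{K(n)}E(n)$ [A, BR]. Its connective cover is $k(n)$.

Put $X=U/G$, and let $c:X\to BG$ classify $U\to X$. The left adjoint $c_!$ of pullback satisfies $c_!c^*P\simeq\mathbb S[U]\otimes P$.

**Lemma 5.1.** *Let $G$ be connected, $g=\dim G$ and $d=\dim X$. Then $G$ is unipotent if $n=0$, if $n=\infty$, or if $q>(g+1)(d-1)$.*

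*Proof.* We may assume $G\neq U$. The space $X$ is simply connected. Let $r:X\to *$ be the projection and $x:*\to X$ a base point. Define local systems of spectra on $X$ by
$$P_0=x_!\mathbb S,\qquad P_{s+1}=\mathrm{fib}(P_s\to r^*r_!P_s).$$
The map $r_!P_s\to r_!r^*r_!P_s=r_!P_s\otimes X_+$ is split by the projection. Hence $r_!P_s\simeq(\Sigma^{-1}\Sigma^\infty X)^{\otimes s}$, which has cells in dimensions $s$ to $s(d-1)$.

Let $D=c_!P_{g+1}$. The cofibre of $D\to c_!P_0=\mathbb S[G]$ lies in $\mathrm{thick}(\mathbb S[U])$, so $LD\simeq L\mathbb S[G]$.

Take $R=H\mathbb Z$ in the first two cases and $R=k(n)$ in the third. Then $R_i(G)=0$ for $g<i\le(g+1)(d-1)$. Since $D_{hG}=r_!P_{g+1}$, all the groups $H^i(D_{hG};R_i(G))$ vanish. By obstruction theory, $D\to\mathbb S[G]\to R[G]$ is equivariantly null.

Applying $L$ shows that the unit map $\Lambda_G\to R\otimes\Lambda_G$ is null. So $R\otimes\Lambda_G=0$, and hence $K\otimes\Lambda_G=0$. ∎

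For $E_8\le SU(248)$ we have $(g+1)(d-1)=249\cdot61254<2^{24}-2$. So $E_8$ is unipotent at $p=2$ for $n\ge23$.

**Lemma 5.2.**

1. *If $G$ is unipotent, the augmentation ideal $I\subset K_*G$ is nilpotent.*
2. *Unipotence passes to extensions, direct factors and identity components.*
3. *$G$ is unipotent if and only if $G^0$ is unipotent and $\pi_0G$ is a $p$-group (trivial, if $n=0$).*
4. *Let $G'\to G$ be a finite cover of connected groups, and let $1\le n<\infty$. If $n\ge2$ or the degree is prime to $p$, then $G'$ is unipotent if and only if $G$ is.*

*Proof.* (1) The objects whose homotopy is killed by a power of $I$ form a thick subcategory. It contains $K$, hence $K[G]$.

(2) For an extension with kernel $H$, use $M^{hG}=(M^{hH})^{h(G/H)}$ and Proposition 2.3(d). If $H$ is a direct factor or the identity component, then $K[H]$ is an $H$-equivariant retract of $K[G]$, and Proposition 2.3(a) applies.

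(3) Necessity follows from (1), (2) and the surjection $K_*G\to K_*[\pi_0G]$. For sufficiency, by (2) we need only treat $C_p=\langle a\rangle$ with $n\ge1$. If $M^{hC_p}=0$, then the coinduction of $M$ to $S^1$ is zero, because $S^1$ is unipotent. That coinduction is the fibre of $1-a$ on $M$. Since $(1-a)^p=0$ on $\pi_*M$, we get $M=0$.

(4) If the degree is prime to $p$, then $K[G']\to K[G]$ is an equivalence of augmented rings. So suppose the kernel $\pi$ is a $p$-group and $n\ge2$. If $G$ is unipotent, so is $G'$, by (2) and (3). For the converse, take sections in two stages along $BG'\to BG\to K(\pi,2)$ and use (F6). ∎

The Pontryagin ring phenomena behind the next lemma go back to Yagita [Y] and Rao [Ra]. The threshold $m=2^{n+1}-1$ also governs idempotents in algebraic Morava K-theory [GLPS, Corollary 5.8].

**Lemma 5.3.** *A connected group $G$ fails to be unipotent in each of these cases.*

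1. *$n=1$, and $\pi_1G$ has $p$-torsion.*
2. *$n=2$, and $G$ is simple, simply connected and has $p$-torsion.*
3. *$p=2$, $1\le n<\infty$, and $G=SO(m)$ with $m\ge q+1$.*

*Proof.* In cases 1 and 2 we first construct a loop map $f:G\to K(\mathbb Z,n+1)$ and a class $z\in\widetilde{k(n)}{}^jK(\mathbb Z,n+1)$. They will satisfy $j\le q$, and $f^*z$ will be nonzero in mod $p$ cohomology.

In case 1, project $\pi_1G$ onto a summand $\mathbb Z/p^a$. Let $f$ be the composite $G\to B\pi_1G\to B\mathbb Z/p^a\to BS^1$, and let $z$ be the first Chern class. Its pullback is nonzero mod $p$ because $G\to B\pi_1G$ is injective on $H^2$.

In case 2, let $f$ be the looping of a generator $BG\to K(\mathbb Z,4)$. By (F5), the class $Q_1\iota_3$ is pulled back from a space with even homology, so it has a lift $z$. Its degree is $2p+2\le2p^2-2$, and its pullback is nonzero by (F4).

The cofibre of $k(n)\to K$ has homotopy in degrees $\le-q$. So $k(n)^j(G)\to K^j(G)$ is injective for $j\le q$. Hence $f$ is nonzero on reduced $K$-cohomology, and by duality $f_*I\ne0$. By (F7), $I$ is not nilpotent, and Lemma 5.2(1) applies.

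In case 3, let $\rho$ be the standard representation. If $I$ were nilpotent, it would kill the rank one module $\pi_*(K\otimes S^\rho)$. The Thom spectrum of $\rho-m$ over $\Sigma G\to BG$ is the cofibre of the reduced action map $\Sigma^\infty G\to\mathbb S$. It would therefore have a $K$-theory Thom class.

Let $u$ be the mod 2 Thom class. Then $Q_nu=s_{q+1}u$, where $s_{q+1}$ is the power sum in the Stiefel–Whitney roots. Since $q+1$ is odd, $s_{q+1}\equiv w_{q+1}$ modulo decomposables. This class is nonzero on $\Sigma SO(m)$ for $m\ge q+1$. So $u$ supports the Atiyah–Hirzebruch differential $vQ_n$, a contradiction. ∎

## 6. Morava K-theory: heights at least three

Let $G$ be connected with maximal torus $T$, and let $3\le n<\infty$. Call $P\in\mathrm{Fun}(BG,\mathrm{Mod}_K)$ **tame** if $c^*P$ lies in the localizing subcategory of $\mathrm{Fun}(X,\mathrm{Sp})$ generated by the constant systems.

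**Lemma 6.1.** *Suppose that $P$ is tame, that $\pi_*P$ is even, and that some map $K[G/T]\to P$ is injective on homotopy. Then $G$ is unipotent.*

*Proof.* The representation $\mathfrak g/\mathfrak t$ of $T$ is complex, so $K[G/T]$ is an even suspension of $\mathrm{coind}_T^GK$. Maps $M\to K[G/T]$ therefore form a fixed even homotopy group of $\mathrm{Hom}_K(M,K)^{hT}$.

The map $\mathrm{Hom}_K(P,K)\to\mathrm{Hom}_K(K[G/T],K)$ is onto on homotopy, and both sides are even. So its fibre $F$ is even. Since $BT$ has even cells, $F^{hT}$ is even too. Thus the identity of $K[G/T]$ extends over $P$, and $K[G/T]$ is tame.

Inducing from $T$ gives $K[G]\in\mathrm{thick}(K[G/T])$, so $K[G]$ is tame. Applying $c_!$ gives $\mathbb S[U]\otimes K[G]\in\mathrm{Loc}(\mathbb S[U])$. After untwisting the diagonal action, we see that $K[G]$ is a retract of this object. So $K\otimes\Lambda_G=LK[G]=0$. ∎

**Proposition 6.2.** *A simply connected exceptional group $G$ is unipotent for $n\ge3$, provided $(G,p)\ne(E_8,2)$.*

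*Proof.* By Lemma 2.2 and Corollary 2.4, we may assume that $G$ has $p$-torsion. Let $x_4$ generate $H^4(BG;\mathbb Z_{(p)})$. The map $\partial x_4:BG\to BW$ makes $W$ a $G$-space, with orbit map $\partial x_3$ up to a unit.

The restriction of $\partial x_4$ to $BT$ is null, because $BP\langle1\rangle^*(BT)$ is even. A nullhomotopy gives a $G$-map $G/T\to W$. The classifying map $G/T\to BT$ is Borel equivariant for the trivial action on $BT$. Together they give a $G$-map
$$G/T\to W\times BT.$$

The image of $H^*(W;\mathbb F_p)$ in $H^*(G;\mathbb F_p)$ contains $Q_1x_3$ and is closed under products and Steenrod operations. By (F4) and Nakayama's lemma, the displayed map is onto in mod $p$ cohomology. Both spaces have even homology, so the map is injective on $K_*$, and $K_*(W\times BT)$ is even.

It remains to show that $K[W]$ is tame. The class $c_2\in H^4(BSU(N))$ restricts to a nonzero multiple of $x_4$, so $c^*x_4$ is torsion. Hence $c^*x_4$ is the Bockstein of a class $X\to K(\mathbb Z/p^a,3)$. So $c^*K[W]$ is pulled back from $K(\mathbb Z/p^a,3)$, and (F6) shows that $K[W]$ is tame. Now apply Lemma 6.1 to $K[W\times BT]$. ∎

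**Proposition 6.3.** *If $p=2$ and $3\le m\le q=2^{n+1}-2$, then $G=SO(m)$ is unipotent.*

*Proof.* Take $U=SU(m)$. Write $m=2j-1$ or $m=2j$, so that $2j\le q$. Put $\Gamma_j=SO(2j)/\mathrm U(j)$ and $\Gamma=\bigcup_i\Gamma_i$. These spaces have even cells. By Bott periodicity there are infinite loop maps
$$BO\simeq\Omega(SU/SO)\to SO\to\Gamma,$$
and $SO$ acts on $\Gamma$ through the second of them.

*Step 1: the ring $K_*\Gamma$.* The commutative ring $k(n)_*\Gamma$ is free over $\mathbb F_2[v]$. Its reduction mod $v$ is the exterior algebra $H_*(\Gamma;\mathbb F_2)$. So each $x\in\widetilde{k(n)}_d\Gamma$ satisfies
$$x^2=vx'\quad\text{for some }x'\in\widetilde{k(n)}_{2d-q}\Gamma.$$

If $d<q$, then $2d-q<d$, so $x$ is nilpotent by induction on $d$. If $d=q$, then $x\mapsto x^2/v$ is a self-map of a finite set. Hence some positive power of $x/v\in K_0\Gamma$ is idempotent.

*Step 2: the module $P$.* We have $H_*(BO;\mathbb F_2)=\mathbb F_2[a_1,a_2,\dots]$. The derivation $Q_n$ sends $a_i$ to $a_{i-q-1}$ for even $i>q$, and kills the other generators. Its homology is
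$$\mathbb F_2[a_2,a_4,\dots,a_q]\otimes\mathbb F_2[a_i^2: i>q\text{ even}].$$
This is even, so the Atiyah–Hirzebruch spectral sequence has no further differentials. By [HSt, Proposition 8.4], the commutative ring $B=L_{K(n)}E[BO]$ has even, pro-free homotopy with $\pi_*B/I_n=K_*BO$. Thus $K_*BO$ is commutative, and it is polynomial on lifts of the displayed generators.

For $i\le q$, choose the lift of $a_i$ in $\widetilde{k(n)}_iBO$. Choose the lifts of the $a_i^2$ in the image of $\widetilde K_*\Omega SU$. This is possible because $\Omega SU\to\Omega(SU/SO)$ is realification, which sends the standard homology generator of degree $2i$ to $a_i^2$.

Now map these generators to $K_*\Gamma$. The lifts of the $a_i^2$ map to zero, since $\Omega SU\to SO$ is null. By Step 1, the lifts of the $a_i$ with $i<q$ map to nilpotent elements. Let $x$ be the image of the lift of $a_q$, and let $e$ be an idempotent positive power of $x/v$. It has augmentation zero.

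Lift $1-e$ to $s\in E_0\Gamma$, and put $P=K[\Gamma][s^{-1}]$, with $G$ acting through $\Gamma$. Then $\pi_*P=(1-e)K_*\Gamma$ is even and nonzero. Each polynomial generator of $K_*BO$ acts nilpotently on it.

*Step 3: injectivity.* The algebra $H_*(SO(2j);\mathbb F_2)$ is generated in degrees $\le2j-1<q$, and it surjects onto $H_*(\Gamma_j;\mathbb F_2)$. Its generators lift to $k(n)$-homology. Hence $D=K_*\Gamma_j\subset K_*\Gamma$ is the image of $K_*SO(2j)$. It is a finite Hopf subalgebra, and by Step 1 it is generated by nilpotent elements.

Set $v=1$, so that $D$ is an Artinian local ring. A commutative Hopf algebra over a field is flat over any Hopf subalgebra [Wa, §14.1]. So the nonzero summand $(1-e)K_*\Gamma$ is a free $D$-module, and $D\to\pi_*P$ is injective.

The group $G$ acts transitively on $\Gamma_j$, and the stabilizer is a unitary group containing $T$. By Leray–Hirsch, $G/T\to\Gamma_j\times BT$ is onto in cohomology, hence injective on $K_*$. Therefore
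$$K[G/T]\to K[\Gamma\times BT]\to P\otimes BT_+$$
is injective on homotopy. By Lemma 6.1, it remains to show that $P$ is tame.

*Step 4: tameness.* The translation action of $BO$ on $B$ defines a rank one local system of $B$-modules on $SU/SO$. Let $\mathcal L$ be its restriction to $X=SU(m)/SO(m)$. Being $K(n)$-local, $P$ is a $B$-module, and $c^*P\simeq\mathcal L\otimes_BP$.

Since $X$ is a finite complex, both $\mathcal L$ and the constant system $B$ are compact in $\mathrm{Fun}(X,\mathrm{Mod}_B)$. Let $L'$ be the localization killing the constant system. It commutes with tensoring with $B$-modules. We must show that $L'\mathcal L\otimes_BP=0$.

Let $w_1,w_2,\ldots\in\pi_*B$ be the sequence $2,v_1,\dots,v_{n-1}$, followed by lifts of the polynomial generators. It is a regular sequence. Put $B_i=B/w_1\otimes_B\dots\otimes_BB/w_i$.

The augmentation makes $K$ a $B$-algebra in which all the $w_i$ vanish. The resulting map $\mathrm{colim}\,B_i\to K$ is an equivalence of $B$-modules. The system $\mathcal L\otimes_BK$ is constant, so $L'\mathcal L\otimes_BK=0$. By compactness, $\mathcal L\to L'\mathcal L\otimes_BB_i$ is null for some $i$. The target is local, so
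$$L'\mathcal L\to L'\mathcal L\otimes_BB_i\tag{2}$$
is null as well.

The ring $\pi_*B$ is a domain, since it is $I_n$-adically separated and its associated graded ring is a domain. So each $B/w_l$ has even homotopy, and consequently multiplication by $w_l$ is null on $B/w_l$. It follows that $B_i\to B_i\otimes_BB_i$ is split injective.

After tensoring with $B_i$, the map (2) is thus both null and split injective. Hence $L'\mathcal L\otimes_BB_i=0$. Finally, $w_1,\dots,w_i$ act nilpotently on $\pi_*P$, so $P\in\mathrm{Loc}(B_i)$. This gives $L'\mathcal L\otimes_BP=0$. ∎

### Proof of Theorem B

Now let $1\le n<\infty$. Lemma 5.2 reduces unipotence to connected groups, and for $n\ge2$ to simple simply connected groups.

Let $n=1$. Simply connected groups are unipotent by Lemma 2.2(3) and Corollary 2.4. If $G$ is connected and $\pi_1G$ has no $p$-torsion, the universal cover of $[G,G]$ has degree prime to $p$, and $G/[G,G]$ is a torus. So $G$ is unipotent by Lemma 5.2. The converse is Lemma 5.3(1).

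Connected groups without $p$-torsion are unipotent at every height, by Lemma 2.2(2) and Corollary 2.4. With Lemma 5.3(2), this settles $n=2$. For $n\ge3$, the groups listed in (F4) are covered by Propositions 6.2 and 6.3 and Lemmas 5.1 and 5.3(3).

It remains to show that unipotence implies generation. We check the hypothesis of Proposition 3.2. The spectrum $\Phi^Ab_K$ is a $K$-module, so it is acyclic for all the other Morava K-theories. Suppose it is nonzero. By Lemma 3.1, $\pi_0A$ is a $p$-group.

A surjection $\chi:A\to C_p$ would give a map $b\to b\otimes S^\chi\simeq\Sigma^2b$ that is invertible on $\Phi^A$. That map is nilpotent, because $K^*BC_p=K^*[x]/x^{p^n}$. So no such $\chi$ exists, and $A$ is a torus.

By (F1), $\pi_0C_G(A)$ is a $p$-group. For $n=1$, the identity component $C_{G^0}(A)$ is unipotent by (F2). For $n\ge2$, its simple factors correspond to connected subdiagrams of the Dynkin diagram of $G^0$.

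The classification just proved shows that every proper connected subdiagram of a unipotent simple type is unipotent. For $n=2$, read this off from (F4). For $n\ge3$, the classical types are immediate. A proper subdiagram of an exceptional diagram is never $E_8$, and it has type $\mathfrak{so}(m)$ only for $m\le14\le2^{n+1}-2$. Thus $C_G(A)$ is unipotent. ∎

## 7. Proof of Theorem A

Let $R\ne0$ be commutative and complex orientable.

### Unipotence

By Hahn's theorem [H], a $K(n)$-acyclic commutative ring is $K(n+1)$-acyclic. So for finite $n$, we have $K(n)_*R\ne0$ exactly when $n\le h_p$. We apply Corollary 2.4.

Suppose $\mathbb Q\otimes R=0$. Then $\pi_0R$ has positive characteristic. The Morava K-theories detecting $R$ are exactly the $H\mathbb F_p$ with $p$ dividing that characteristic. By Lemmas 5.1 and 5.2, $G$ is $R$-unipotent exactly when $\pi_0G$ is a $p$-group for each such $p$. This is condition 1, and the other conditions are vacuous.

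Suppose $\mathbb Q\otimes R\neq0$. Height 0 says that $G$ is connected, which is condition 1, and height $\infty$ then imposes nothing. Height 1 gives condition 2. By Theorem B and (F2), heights 1 and 2 together say that $G$ has no $p$-torsion. That in turn gives unipotence at every height at $p$. This proves the second assertion of Theorem A.

### Generation

**Lemma 7.1.** *Suppose $A$ is abelian and surjects onto $V=(\mathbb Z/p)^r$. If $K(n)_*\Phi^Ab\ne0$ at $p$, with $n<\infty$, then $\mathbb Q\otimes\Phi^{(\mathbb Z/p)^{n+r}}b\ne0$. In particular, $t_p\ge n+r$.*

*Proof.* Nontrivial characters of $V$ remain nontrivial on $A$. So inflation gives a ring map $\pi_*\Phi^Vb\to\pi_*\Phi^Ab$. This settles $n=0$.

Let $n\ge1$. By [BSY], every nonzero $K(n)$-local commutative ring maps to a Lubin–Tate theory $E'$ of height $n$. We obtain maps of commutative rings $R^{BV}\to\Phi^Ab\to E'$. With $V'=(\mathbb Z/p)^n$, these give a ring map
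$$R^*(B(V\times V'))\to E'^*(BV').$$

Consider the image of the Euler class of a nontrivial character $\chi\otimes\psi$. If $\chi\ne1$, it restricts to a unit at the base point, so it is a unit. If $\chi=1$, it is an Euler class of $\psi$. We therefore get a ring map $\pi_*\Phi^{V\times V'}b_R\to\pi_*\Phi^{V'}b_{E'}$. The target is a nonzero $\mathbb Q$-algebra [HKR, §6]. ∎

*Sufficiency.* Assume conditions 1–3. We verify the hypothesis of Proposition 3.2. Suppose $K(n)_*\Phi^Ab\neq0$ at $p$. By Lemma 3.1 we may assume that $\pi_0A$ is a $p$-group; for $n=0$ we choose $p$ accordingly. Write $A$ as the product of a torus $S$ and $r$ nontrivial cyclic $p$-groups, and put $C=C_G(A)$.

If $n=\infty$, then $p$ is not invertible in $\pi_0R$. Condition 1 shows that $\pi_0G$ is a $p$-group, and by (F1) so is $\pi_0C$. Hence $C$ is $K(\infty)$-unipotent.

If $n<\infty$, then $t_p\ge n+r\ge0$. So $\mathbb Q\otimes R\ne0$, and $G$ is connected. By (F1) and (F2), in a connected group whose fundamental group has no $p$-torsion, every element of $p$-power order has connected centralizer. There are three cases.

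* If $n+r=0$, then $C=C_G(S)$ is connected, so it is $K(0)$-unipotent.
* If $n+r=1$, condition 2 and (F2) show that $C_G(S)$ is connected with no $p$-torsion in $\pi_1$. For $n=1$, this group is $C$, and it is $K(1)$-unipotent. For $n=0$, $C$ is the centralizer in it of an element of $p$-power order, so $C$ is connected.
* If $n+r\ge2$, then $G$ has no $p$-torsion. Centralize $S$, and then the cyclic factors one at a time. By (F2), each group obtained is connected, of maximal rank, and without $p$-torsion. So $C$ is $K(n)$-unipotent.

Thus $b$ generates.

*Necessity.* Suppose $b$ generates. Then $G$ is $R$-unipotent, so condition 1 holds. Suppose condition 2 or 3 fails at $p$. Then $t_p\ge1$, so $G$ is connected. By (F3), some elementary abelian $p$-subgroup of rank at most $t_p+1$ lies in no torus.

Choose a minimal such subgroup and write it as $A\times\langle a\rangle$, with $a$ of order $p$. Then $A$ lies in a torus, so it is a central subgroup of $C_G(A)^0$. Hence $A$ lies in every maximal torus of $C_G(A)^0$. It follows that
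$$a\notin C_G(A)^0=N_G(A)^0.$$
Also $\mathbb Q\otimes\Phi^Ab\ne0$, by Lemma 7.1 with $n=0$, since $A$ has rank at most $t_p$.

The group $\langle a\rangle$ acts naturally on $\mathbb Q\otimes\pi_*\Phi^AM$ for every $b$-module $M$. By averaging, the modules for which this action is trivial form a localizing subcategory. It contains $b$, because $\pi_*\Phi^Ab$ is a localization of $R^{-*}(BA)$ and $a$ centralizes $A$.

However,
$$\Phi^A(b\otimes G/A_+)\simeq\Phi^Ab\otimes(N_G(A)/A)_+,$$
and $a$ permutes the components of $N_G(A)/A$ nontrivially. So $b\otimes G/A_+\notin\mathrm{Loc}(b)$, a contradiction. ∎

### The examples in the table

For $Hk$, the relevant Euler classes are killed by $p$, so $t_p\le0$.

For $ku$ and $KU$ we have $h_p\ge1$. If $t_p\ge2$, the Euler classes of $(\mathbb Z/p)^2$ would give $p^2$ distinct roots of $[p](x)=((1+\beta x)^p-1)/\beta$ in a field of characteristic zero. This polynomial is nonzero of degree at most $p$. So $h_p=t_p=1$.

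For $MU$ we have $h_p=\infty$ at every prime. For $E_n$ we have $h_p=n$, while $t_\ell=0$ for $\ell\ne p$ because $\ell$ is invertible.
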